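# Constraining the cloud of strings and quintessence around a Schwarzschild source through the force they exert on it

Claude

*Autonomous unpublished manuscript*

**Abstract.** The string cloud parameter $\alpha$ and the quintessence parameter $\gamma$ of the Letelier–Kiselev spacetime are usually constrained with test particles on a fixed background. Cárdenas et al. obtained $\alpha\sim10^{-9}$ and $\gamma\sim10^{-20}\,{\rm m^{-1}}$, and the best limits of this kind are about $6\times10^{-13}$ and $10^{-32}\,{\rm m^{-1}}$. In this paper, we let the central body move. We show that a medium which stays centred on it, and carries waves away, exerts a force fixed by $\alpha$ and $\gamma$. For the strings this is the drag $-\alpha\mathbf v/3$. Under these assumptions, published orbital data give $\alpha<1.2\times10^{-20}$ and $\gamma<1.1\times10^{-33}\,{\rm m^{-1}}$ for the Sun, $\alpha<2.6\times10^{-25}$ for the Double Pulsar, and $\alpha<1.1\times10^{-31}$ for the Earth. We confirm the drag in full general relativity, and find that the black hole has a slow dipole mode with $\omega\simeq-i\alpha/3M$.

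*Keywords*: dark energy, quintessence, cloud of strings, radiation reaction, binary pulsars

## 1 Introduction and Motivation

Black holes and stars dressed with dark components offer a simple way to ask how much exotic matter can hide in a well-measured gravitational field. Two widely used dressings are Letelier's cloud of strings [1] and Kiselev's quintessence [2], which were combined in Ref. [3]. Cárdenas, Fathi, Olivares and Villanueva [4] applied the four classical tests to the combined solution, and reported $\alpha\sim10^{-9}$ and $\gamma\sim10^{-20}\,{\rm m^{-1}}$.

Stronger limits on the same geometry exist under other names. The constant $\alpha$ is a solid angle deficit, which also arises in Lorentz-violating gravity. There, the perihelia bound it at the level of $10^{-12}$–$10^{-11}$, and $6.2\times10^{-13}$ has been quoted from the Cassini experiment [5,6]. The constant $\gamma$ produces a Rindler acceleration $\gamma c^2/2$ [7,8]. Iorio's limits [8] correspond to $\gamma\lesssim1.6\times10^{-32}\,{\rm m^{-1}}$ for the Sun and $1.1\times10^{-32}\,{\rm m^{-1}}$ for the Earth. All of these analyses keep the source at rest.

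Real sources move, however, and the matter around them has tension and inertia. It has been known since Lamb [9] that a mass attached to a long string is damped by the waves it emits. Related effects are the radiation of global monopoles [10], the forces of cosmic strings on primordial black holes [11], and the spin-down of black holes by individual strings [12,13]. The last has also been applied to X-ray binaries [14]. To our knowledge, the force of the Letelier–Kiselev medium on a moving source has not been used to constrain $\alpha$ and $\gamma$.

In this paper, we derive that force and confront it with the data. Its advantage is one of scaling. The geodesic effect of the strings is a fraction $\alpha$ of a revolution per orbit, whereas the drag acts at the rate $\alpha/3M$, and $M$ is a few microseconds for a star. In Sect. 2, we state our assumptions and calculate the force. In Sect. 3, we apply it to the perihelia, the decay of planetary orbits, the Earth–Mars range and binary pulsars. Sect. 4 treats the black hole in full general relativity, and we conclude in Sect. 5. We set $G=c=1$, so that $M_\odot=1476.6\,{\rm m}=4.9255\,\mu{\rm s}$.

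## 2 The black hole solution and the dynamics of its dark background

For the equation of state parameter $w_q=-2/3$ adopted in Ref. [4], the spacetime is

$$ds^2=-B\,dt^2+B^{-1}dr^2+r^2d\Omega^2,\qquad B=1-\alpha-\frac{2M}{r}-\gamma r, \tag{1}$$

with $\alpha,\gamma\ge0$. Its source has

$$\rho=-p_r=\frac{\alpha}{8\pi r^2}+\frac{\gamma}{4\pi r},\qquad \rho+p_\perp=-\frac r2\rho'. \tag{2}$$

A static solution does not determine how its source moves, so we make three assumptions.

**(i) The matter.** Each component is described by a map $\varphi$ from spacetime to the unit sphere, with the action

$$S=-\int U(b)\sqrt{-g}\,d^4x,\qquad b^{AB}=g^{\mu\nu}\partial_\mu\varphi^A\partial_\nu\varphi^B. \tag{3}$$

Here $U$ is any smooth function of ${\rm tr}\,b$ and $\det b$ that reproduces the static density of that component. Different media interact only through gravity.

For the strings this adds nothing to Letelier's model, which is $U=(\alpha/8\pi)\sqrt{\det b}$. For quintessence, it covers the string fluid [15], with $U=(\gamma/4\pi)(\det b)^{1/4}$, and the non-canonical global monopole [16], with $U=(\gamma/4\pi)({\rm tr}\,b/2)^{1/2}$.

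**(ii) Centring.** The medium stays nearly spherical, and one of its shells, of radius $R$, moves with the body. We take $M\ll R\ll1/\omega$, where $\omega$ is the orbital frequency. This is the dynamical meaning of using Eq. (1) as the field of a given star. We do not need the mechanism of the attachment.

**(iii) Outgoing waves.** The medium extends well beyond $1/\omega$, as it does in Eq. (1), and sends back no wave in phase with the orbit.

### 2.1 The dipole equation

The static configuration is $\varphi=(\theta,\phi)$. In an orthonormal frame on the sphere, it has $b^{AB}=\delta^{AB}/r^2$ and, by isotropy, $\partial U/\partial b^{AB}=f(r)\delta_{AB}$. The energy-momentum tensor of Eq. (3) then gives

$$\rho=-p_r=U,\qquad \rho+p_\perp=\frac{2f}{r^2},\qquad f=-\frac{r^3\rho'}{4}. \tag{4}$$

Now displace the shell of radius $r$ by $\mathbf X(t,r)$, in flat spacetime. In other words, let $\varphi$ take the value $\mathbf n$ at the point $\mathbf y=r\mathbf n+\mathbf X(t,r)$. At linear order this is the general even-parity dipole perturbation, and symmetry decouples it from all the others.

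Differentiating gives

$$d\mathbf y=(\mathbf n+\mathbf X')\,dr+r\,d\mathbf n+\dot{\mathbf X}\,dt.$$

The component along $\mathbf n$ yields $dr=(\mathbf n\cdot d\mathbf y-\mathbf n\cdot\dot{\mathbf X}\,dt)/N$, with $N=1+\mathbf n\cdot\mathbf X'$. The transverse components then yield

$$r\,dn^A=dy^A-\sigma^A\,\mathbf n\cdot d\mathbf y-\tau^A dt,\qquad \sigma^A=\frac{X'^A}{N},\qquad \tau^A=\dot X^A-\sigma^A\,\mathbf n\cdot\dot{\mathbf X}. \tag{5}$$

Hence, exactly,

$$r^2b^{AB}=\delta^{AB}+\sigma^A\sigma^B-\tau^A\tau^B,\qquad d^3y=Nr^2dr\,d\Omega. \tag{6}$$

To second order, the Lagrangian per unit $r$ and solid angle is therefore $-Nr^2\rho+f(\tau^2-\sigma^2)$. The term $\mathbf n\cdot\mathbf X'$ averages to zero over the sphere, and the transverse projector averages to $2/3$. Dropping a constant, we obtain

$$S=\frac12\int dt\int_R^\infty dr\;h(r)\left(\dot{\mathbf X}^2-\mathbf X'^2\right),\qquad h=\frac{16\pi f}{3}=-\frac{4\pi}{3}r^3\rho'. \tag{7}$$

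For the two components in Eq. (2),

$$h_\alpha=\frac\alpha3,\qquad h_\gamma=\frac{\gamma r}{3}. \tag{8}$$

The second derivatives of $U$ have dropped out, so all the media in (i) with the same density obey the same equation. Note also that the expansion requires $|\dot{\mathbf X}|,|\mathbf X'|\ll1$, but does not require $|\mathbf X|\ll r$.

By (ii), $\mathbf X(t,R)$ is the position $\mathbf x(t)$ of the body. Varying Eq. (7) in the bulk and at the boundary gives the wave equation and the force on the body:

$$h\ddot{\mathbf X}=(h\mathbf X')',\qquad \mathbf F=h\mathbf X'\big|_{r=R}. \tag{9}$$

The neglected gravitational terms are small. The fields of the body and of the medium change Eq. (7) by relative amounts $O(M/R)$ and $O(\alpha+\gamma/\omega)$. A companion of mass $m_2$ at distance $a$ distorts the medium by gradients of order $m_2/a$, which is the body's velocity multiplied by the relative orbital velocity $v\ll1$. Since Eq. (9) measures the momentum flux in the weak-field region, the body itself may be compact.

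### 2.2 The force on the central body

For the strings, the outgoing solution is $\mathbf X=\mathbf x(t-r+R)$ in the rest frame of the distant cloud. Thus

$$\mathbf F_\alpha=-\frac\alpha3\,\dot{\mathbf x}, \tag{10}$$

for any $R$. This has a simple reading: the total tension is $\alpha/2$, and each string resists only the motion transverse to it.

For quintessence, Eq. (9) is Bessel's equation. For $\mathbf x\propto e^{-i\omega t}$, the outgoing solution is $\mathbf X=\mathbf x\,H_0^{(1)}(\omega r)/H_0^{(1)}(\omega R)$. At small argument, $H_0^{(1)}(\omega R)\simeq1-2i\Lambda/\pi$, where

$$\Lambda=\ln\frac{2e^{-C}}{\omega R}$$

and $C$ is Euler's constant. It follows that

$$\mathbf X'(R)=-\frac{\mathbf x}{R\,(\Lambda+i\pi/2)},\qquad \mathbf F_\gamma=-\frac\gamma3\,\frac{\mathbf x}{\Lambda+i\pi/2}. \tag{11}$$

This force is mainly restoring. Adding its dissipative part to Eq. (10) gives

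$$\mathbf F_{\rm diss}=-\frac13(\alpha+\lambda\gamma)\,\dot{\mathbf x},\qquad \lambda=\frac{\pi}{2\omega\,(\Lambda^2+\pi^2/4)}. \tag{12}$$

Both terms have the same sign, so one measurement bounds both parameters.

Equation (11) also restricts where the quintessence term can be used. If the medium stays nearly spherical, the linear theory applies, and consistency requires $|\mathbf x|\ll\Lambda R$ whatever the value of $\gamma>0$.

For the Earth, with $R=R_\oplus$, the ratio $|\mathbf x|/\Lambda R$ is $1.2\times10^3$. For the Double Pulsar, with $R=100$ km, it exceeds $10^2$. Quintessence obeying (i)–(iii) therefore cannot surround these bodies, and for them we constrain only $\alpha$. By the same argument, a quintessence halo of the Sun cannot obey (iii) at the Galactic orbital frequency, and must fall with the Sun on that time scale. We impose (iii) on it only at planetary frequencies. There, with $R=R_\odot$, the four giant planets together give $|\mathbf X'|\lesssim0.12$, and by parity the relative nonlinear corrections are quadratic in this number.

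## 3 Astrophysical implications

We label the parameters by the body to which they belong. All the data below are published determinations, and we perform no new fit.

### 3.1 The advance of the perihelion

We first recall the geodesic effect, as a benchmark. With $u=1/r$ and the semi-latus rectum $p=a(1-e^2)$, the orbit equation of Eq. (1) is

$$\frac{d^2u}{d\phi^2}+u=\frac1p+g,\qquad g=3Mu^2+\alpha u+\frac\gamma2-\frac{\gamma}{2Mpu^2}. \tag{13}$$

The first-order advance per orbit is $(p/e)\oint g\cos\phi\,d\phi$, evaluated on $u=(1+e\cos\phi)/p$. This gives

$$\Delta\phi=\frac{6\pi M}{p}+\pi\alpha+\frac{\pi\gamma a^2\sqrt{1-e^2}}{M}. \tag{14}$$

The last two terms are known [5,7,8], and replace the terms $2\pi\alpha$ and $8\pi M\gamma/3$ of Ref. [4]. The supplementary precession of Mars is $-0.020\pm0.037$ mas per century [17]. At $2\sigma$, Eq. (14) gives $\alpha_\odot<1.6\times10^{-12}$ and $\gamma_\odot<4.5\times10^{-32}\,{\rm m^{-1}}$.

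Now include the drag, for a string cloud around the Sun alone. If the solar system moves with velocity $\mathbf V$ relative to the distant cloud, each planet acquires the uniform heliocentric acceleration $\mathbf f=\alpha_\odot\mathbf V/3M_\odot$. Such an acceleration changes the eccentricity vector at the mean rate $3\,\mathbf f\times\mathbf L/2M_\odot$, where $\mathbf L$ is the specific angular momentum [18]. Its component perpendicular to the apsidal line gives

$$\dot\varpi=-\frac{\alpha_\odot V_P\sqrt{1-e^2}}{2M_\odot\,\omega ae}, \tag{15}$$

where $V_P$ is the component of $\mathbf V$ towards the perihelion. For Mars, $\omega ae=2254\ {\rm m\,s^{-1}}$, and $|\dot\varpi|<1.44\times10^{-19}\,{\rm s^{-1}}$ at $2\sigma$. Hence

$$\alpha_\odot<3.3\times10^{-26}\,\frac{100\ {\rm km\,s^{-1}}}{|V_P|}. \tag{16}$$

The reference value is the scale of the Sun's Galactic velocity. Since $\mathbf V$ is not known, we turn to tests that do not depend on it.

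### 3.2 The decay of planetary orbits

Consider a binary with masses $m_1,m_2$, total mass $m$ and relative velocity $\mathbf v$. The barycentric velocities are $m_2\mathbf v/m$ and $-m_1\mathbf v/m$. A constant $\mathbf V$ does no work over a closed orbit, so Eq. (12) gives

$$\langle\dot E\rangle=-\frac{\tilde\alpha_1m_2^2+\tilde\alpha_2m_1^2}{3m^2}\,\langle v^2\rangle,\qquad \tilde\alpha_i=\alpha_i+\lambda_i\gamma_i. \tag{17}$$

By the virial theorem, $E=-m_1m_2\langle v^2\rangle/2m$. Since $\dot a/a=-\dot E/E$, the semi-major axis and the period $P_b$ decay as

$$\frac{\dot P_b}{P_b}=\frac32\,\frac{\dot a}{a}=-\frac1m\left(\frac{m_2}{m_1}\,\tilde\alpha_1+\frac{m_1}{m_2}\,\tilde\alpha_2\right). \tag{18}$$

For the strings this holds at any eccentricity. For quintessence it has relative corrections $O(e^2)$.

Pitjeva and Pitjev [19] fitted $\dot a/a$ for the individual planets. They found $(3.74\pm2.90)\times10^{-12}$ per century for Venus, and $(1.35\pm0.32)\times10^{-14}$ per century for the Earth. They also bounded the expansion caused by the solar mass loss by $9.8\times10^{-12}$ per century.

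Allowing for the full mass loss and for three standard deviations, the Venus value limits any additional contraction to

$$-\dot a/a<1.5\times10^{-11}\ \text{per century}=4.75\times10^{-21}\,{\rm s^{-1}}. \tag{19}$$

We use the same allowance for the Earth, rather than its much smaller formal error.

For a planet of mass $m_p$, Eqs. (18) and (19) give

$$\frac{m_p}{M_\odot^2}\,(\alpha_\odot+\lambda\gamma_\odot)+\frac{\alpha_p}{m_p}<7.13\times10^{-21}\,{\rm s^{-1}}. \tag{20}$$

With $R=R_\odot$, the quantities involved are as follows.

| Orbit | $m_p/M_\odot$ | $1/\omega$ (m) | $\Lambda$ | $\lambda$ (m) | limit on $\alpha_\odot+\lambda\gamma_\odot$ |
|---|---|---|---|---|---|
| Venus | $2.448\times10^{-6}$ | $9.26\times10^{14}$ | 14.2 | $7.1\times10^{12}$ | $1.44\times10^{-20}$ |
| Earth–Moon | $3.040\times10^{-6}$ | $1.506\times10^{15}$ | 14.7 | $1.08\times10^{13}$ | $1.16\times10^{-20}$ |

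Every term in Eq. (20) is non-negative. The Earth's orbit therefore gives, simultaneously,

$$\boxed{\alpha_\odot<1.2\times10^{-20},\qquad \gamma_\odot<1.1\times10^{-33}\,{\rm m^{-1}},\qquad \alpha_\oplus<1.1\times10^{-31}.} \tag{21}$$

The two solar limits require the shell $R$ to follow the Sun's reflex motion, whose amplitude due to the Earth is 455 km. The limit on $\alpha_\oplus$ only requires the cloud to follow the Earth around its orbit.

As with the geodesic limits, we compare a predicted secular rate with a fitted one. Correlations with the other ephemeris parameters, including those due to periodic terms, could only be included by a dedicated fit [20].

### 3.3 The Earth–Mars range

The restoring part of Eq. (11) is about ten times larger than its dissipative part, and it gives an independent check. Jupiter moves the Sun on a circle of radius $x_J=7.42\times10^8$ m, at the frequency $\omega_J=1.678\times10^{-8}\,{\rm s^{-1}}$, for which $\Lambda=17.2$. Each inner planet then feels a rotating heliocentric acceleration of magnitude

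$$f_J=\frac{x_J}{3M_\odot}\left|\frac{\gamma_\odot}{\Lambda+i\pi/2}-i\omega_J\alpha_\odot\right|. \tag{22}$$

The response is the same as in the planetary Nordtvedt effect [21]. For a circular orbit of frequency $\omega$, let $\nu=\omega-\omega_J$. The radial and along-track displacements obey

$$\delta\ddot r-2\omega\,\delta\dot s-3\omega^2\delta r=f_J\cos\nu t,\qquad \delta\ddot s+2\omega\,\delta\dot r=-f_J\sin\nu t. \tag{23}$$

Integrating the second equation and substituting into the first gives the forced solution

$$\delta r=\frac{1+2\omega/\nu}{\omega^2-\nu^2}\,f_J\cos\nu t. \tag{24}$$

For Mars the coefficient of $f_J$ is $1.03\times10^{15}\,{\rm s^2}$. The amplitudes due to the two components are then

$$\delta r_\gamma=0.90\ {\rm m}\times\frac{\gamma_\odot}{10^{-36}\,{\rm m^{-1}}},\qquad \delta r_\alpha=0.87\ {\rm m}\times\frac{\alpha_\odot}{10^{-21}}. \tag{25}$$

At the geodesic limit $\gamma_\odot=1.6\times10^{-32}\,{\rm m^{-1}}$, the amplitude would be 14 km. The rms range residuals of the Mars orbiters are 1.2–1.6 m [19]. If no more than 10 m of signal can be hidden in the fit, then

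$$\gamma_\odot\lesssim10^{-35}\,{\rm m^{-1}},\qquad \alpha_\odot\lesssim10^{-20}. \tag{26}$$

This comparison with residuals is of the kind used in Ref. [8]. It is an estimate and has no confidence level attached.

The estimate for $\gamma_\odot$ does not need the waves to escape. A distant reflecting boundary gives the standing wave $\cos\psi\,J_0(\omega r)-\sin\psi\,Y_0(\omega r)$, which replaces $i\pi/2$ in Eq. (11) by $(\pi/2)\cot\psi$. The force keeps at least half of its size unless $\psi$ is within about $5^\circ$ of a resonance.

### 3.4 Binary pulsars

Pulsar timing measures the left-hand side of Eq. (18) directly. The Double Pulsar has $P_b=8834.5$ s, $m_A=1.338M_\odot$ and $m_B=1.249M_\odot$. Its orbital decay, $\dot P_b=-1.248\times10^{-12}$, agrees with general relativity to a fraction $1.3\times10^{-4}$ at 95% confidence [22]. Equation (18) then gives

$$7.32\times10^4\,\alpha_A+8.41\times10^4\,\alpha_B<1.84\times10^{-20},$$

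and so

$$\boxed{\alpha_A<2.6\times10^{-25},\qquad \alpha_B<2.2\times10^{-25}.} \tag{27}$$

PSR J1713+0747 is a $1.33(10)M_\odot$ pulsar with a $0.290(11)M_\odot$ white dwarf companion, in an orbit of 67.825 days. After the kinematic corrections, its residual period derivative is $(0.03\pm0.15)\times10^{-12}$ [23]. At $2\sigma$, this gives $-\dot P_b/P_b<4.6\times10^{-20}\,{\rm s^{-1}}$.

The coefficient of the white dwarf's parameter in Eq. (18) is $5.7\times10^5\,{\rm s^{-1}}$. It falls to $5.1\times10^5\,{\rm s^{-1}}$ if both masses are moved by $2\sigma$ in the unfavourable direction. In either case,

$$\alpha_{\rm WD}<1\times10^{-25}. \tag{28}$$

These limits need only a weak form of assumption (ii). Suppose that the centre of the shell is at $\mathbf x+\boldsymbol\delta$, with $|\boldsymbol\delta|\le d$. After an integration by parts, the mean power delivered to the body is

$$-\frac\alpha3\left\langle\dot{\mathbf x}\cdot(\dot{\mathbf x}+\dot{\boldsymbol\delta})\right\rangle=-\frac\alpha3\left\langle\dot{\mathbf x}^2-\boldsymbol\delta\cdot\ddot{\mathbf x}\right\rangle. \tag{29}$$

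The relative correction is at most of order $d/|\mathbf x|$. The orbital radii are about $4\times10^8$ m for the two neutron stars and $5\times10^{10}$ m for the white dwarf. A cloud that wanders by $10^4$ km from its star therefore changes the limits by a few percent at most.

## 4 Black hole's response to dipole perturbations

The modes computed in Ref. [4] have $\ell\ge2$, and differ negligibly from those of the Schwarzschild black hole. The force found above acts in the sector $\ell=1$, which has no dynamics in vacuum. We now treat this sector for the string cloud ($\gamma=0$), including the gravitational field of the strings.

**Even parity.** Consider a metric of the Robinson–Trautman form [24],

$$ds^2=-2H\,du^2-2\,du\,dr+\frac{r^2}{P^2}\,q_{AB}\,dx^Adx^B, \tag{30}$$

where $q_{AB}$ is the metric of the unit sphere, $P=P(u,\theta,\phi)$, and $u$ is now the retarded time. Let $\Delta$ and $K=P^2+\Delta\ln P$ be the Laplacian and the Gaussian curvature of $P^{-2}q_{AB}$, and let $\beta=\partial_u\ln P$. The Ricci components that do not vanish identically are

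$$\begin{aligned}
R_{ur}&=r^{-2}(r^2H_r)_r+2\beta/r,\qquad R_{uA}=\partial_A(H_r+\beta),\\
R_{AB}&=\left[K-2(rH)_r-4r\beta\right]P^{-2}q_{AB},\\
R_{uu}&=2HR_{ur}+\frac{\Delta H}{r^2}+\frac{2(H_u-2\beta H)}{r}+2\beta H_r+2\beta_u-2\beta^2 .
\end{aligned} \tag{31}$$

Place the strings at $\varphi=(\theta,\phi)$. Their density is $\rho=\alpha P^2/8\pi r^2$, and the Einstein equations require $R_{AB}=\alpha q_{AB}$, with all other components zero. We take

$$2H=K-\alpha P^2-2r\beta-\frac{2M}{r}, \tag{32}$$

with $M$ constant. This gives $R_{ur}=R_{uA}=0$ and $R_{AB}=\alpha q_{AB}$.

In $R_{uu}$, the terms of order $r^0$ cancel identically. Those of order $r^{-1}$ cancel because $K_u=2\beta K+\Delta\beta$ and $(P^2)_u=2\beta P^2$. The remaining term vanishes if

$$12M\,\partial_u\ln P=-\Delta\left(K-\alpha P^2\right). \tag{33}$$

The string equations of motion follow from the Bianchi identity. Every solution of Eq. (33) is thus an exact spacetime with a moving cloud of strings, and $P=1$ recovers Eq. (1).

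For $P=1+\epsilon(u)Y_{\ell m}$, the linearized equation is

$$\frac{d\epsilon}{du}=-\frac{\ell(\ell+1)\left[\ell(\ell+1)-2+2\alpha\right]}{12M}\,\epsilon. \tag{34}$$

When $\alpha=0$, the $\ell=1$ perturbation is constant and describes a boost, with $\epsilon$ proportional to the velocity of the hole. When $\alpha>0$, this velocity decays as $e^{-\alpha u/3M}$, exactly as Eq. (10) predicts. These solutions are outgoing at infinity but need not be smooth at the future horizon. We use them as a strong-field check of the drag, and not as quasi-normal modes.

**Odd parity.** Here the horizon condition can be imposed directly. We perturb the metric by $d\phi\to d\phi+A_t\,dt+A_r\,dr$, in the gauge where $\varphi=(\theta,\phi)$.

The Ricci scalar gains the Kaluza–Klein term $\tfrac12r^2\sin^2\theta\,(\partial_rA_t-\partial_tA_r)^2$. The trace of $b$ gains $\sin^2\theta\,(BA_r^2-A_t^2/B)$. Using $f=\alpha/16\pi$ and integrating over the angles, we find the quadratic Lagrangian

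$$\mathcal L=\frac{r^4}{12}\left(\partial_rA_t-\partial_tA_r\right)^2+\frac{\alpha r^2}{6}\left(\frac{A_t^2}{B}-BA_r^2\right). \tag{35}$$

The angular momentum inside the radius $r$ is $J=r^4(\partial_rA_t-\partial_tA_r)/6$. The field equations are $J'=\alpha r^2A_t/3B$ and $\dot J=\alpha r^2BA_r/3$. Eliminating $A_t$ and $A_r$, with $J\propto e^{-i\omega t}$, gives

$$\left(\frac{BJ'}{r^2}\right)'=\left(\frac{2\alpha}{r^4}-\frac{\omega^2}{Br^2}\right)J. \tag{36}$$

We look for a mode with $\omega M=O(\alpha)$, by matching a near and a far zone. In the near zone, $r\ll1/|\omega|$, the function $J$ is constant at leading order. At the horizon $r_+$, the ingoing condition is $BJ'=-i\omega J$. Integrating Eq. (36) outwards, to first order in $\alpha$, we obtain

$$\frac{BJ'}{r^2J}=-\frac{i\omega}{r_+^2}+\frac{2\alpha}{3}\left(\frac1{r_+^3}-\frac1{r^3}\right). \tag{37}$$

In the far zone, the outgoing solution at leading order is $J\propto e^{i\omega r}(1-i\omega r)$. For it, $J'/r^2J=\omega^2/r+O(\omega^3)$ in the overlap region. The constant term in Eq. (37) must therefore vanish. Since $r_+\simeq2M$,

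$$\omega\simeq-\frac{i\alpha}{3M}. \tag{38}$$

The spin of a slowly rotating hole thus decays at the same rate as its velocity. This agrees with the known torque of a single string [12], averaged over directions. No attachment hypothesis is needed here, because the strings cross the horizon.

If the spin of such a hole has survived for a time $T$ without being replenished, and has decreased by less than a factor $e$, then

$$\alpha<\frac{3M}{T}=4.7\times10^{-18}\,\frac{M}{10M_\odot}\,\frac{1\,{\rm Myr}}{T}. \tag{39}$$

## 5 Summary and concluding remarks

We calculated the force that a cloud of strings and a quintessence halo exert on the body at their centre, and used it to constrain their parameters. The main results are compared with the earlier limits below.

| Parameter | Ref. [4] | Best earlier limit on the geometry | This work |
|---|---|---|---|
| $\alpha$, Sun | $\sim10^{-9}$ | $6.2\times10^{-13}$ [5] | $1.2\times10^{-20}$ |
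| $\gamma$, Sun (${\rm m^{-1}}$) | $\sim10^{-20}$ | $1.6\times10^{-32}$ [8] | $1.1\times10^{-33}$ (range estimate: $10^{-35}$) |
| $\alpha$, Earth | $\sim10^{-4}$ | – | $1.1\times10^{-31}$ |
| $\alpha$, Double Pulsar | – | – | $2.6\times10^{-25}$ |
| $\alpha$, companion of J1713+0747 | – | – | $1\times10^{-25}$ |

For the Sun, the gain over the best earlier limits is more than seven orders of magnitude in $\alpha$. It is a factor of about fifteen in $\gamma$, and the range estimate indicates two further orders. If $\alpha$ is taken to be the same for all bodies, as when terrestrial and solar tests are combined in Ref. [4], the limit for the Earth applies to all of them.

These results constrain strings and quintessence as matter, under assumptions (i)–(iii). They do not apply to modified theories of gravity that produce the same metric without such a medium, for which the geodesic limits remain the relevant ones. The natural next step is to add Eqs. (10) and (11) to a planetary ephemeris, which would turn the estimate (26) into a statistical limit.

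## References

1. P.S. Letelier, Phys. Rev. D **20**, 1294 (1979).
2. V.V. Kiselev, Class. Quantum Grav. **20**, 1187 (2003).
3. J.M. Toledo, V.B. Bezerra, Eur. Phys. J. C **78**, 534 (2018); see also arXiv:1811.12585.
4. V.H. Cárdenas, M. Fathi, M. Olivares, J.R. Villanueva, arXiv:2109.08187.
5. R. Casana, A. Cavalcante, F.P. Poulis, E.B. Santos, Phys. Rev. D **97**, 104001 (2018).
6. K. Yang, Y.-Z. Chen, Z.-Q. Duan, J.-Y. Zhao, arXiv:2308.06613; L.-Y. She, R.-J. Niu, K. Yang, arXiv:2610.05799.
7. S. Carloni, D. Grumiller, F. Preis, Phys. Rev. D **83**, 124024 (2011).
8. L. Iorio, JCAP **05**, 019 (2011), arXiv:1012.0226.
9. H. Lamb, Proc. London Math. Soc. **32**, 208 (1900).
10. M. Barriola, A. Vilenkin, Phys. Rev. Lett. **63**, 341 (1989).
11. A. Vilenkin, Y. Levin, A. Gruzinov, arXiv:1808.00670.
12. H. Xing, Y. Levin, A. Gruzinov, A. Vilenkin, arXiv:2011.00654; H. Deng, A. Gruzinov, Y. Levin, A. Vilenkin, arXiv:2303.02726.
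13. *Searching for cosmic strings via black hole spin-down*, arXiv:2407.04743.
14. I. Swamy, D. Singh, arXiv:2512.07911.
15. P.S. Letelier, Nuovo Cimento B **63**, 519 (1981); H.H. Soleng, Gen. Relativ. Gravit. **27**, 367 (1995).
16. E. Babichev, Phys. Rev. D **74**, 085004 (2006).
17. E.V. Pitjeva, N.P. Pitjev, Mon. Not. R. Astron. Soc. **432**, 3431 (2013).
18. T. Damour, G. Schäfer, Phys. Rev. Lett. **66**, 2549 (1991).
19. E.V. Pitjeva, N.P. Pitjev, Solar Syst. Res. **46**, 78 (2012), arXiv:1108.0246.
20. L. Iorio, Astron. J. **157**, 220 (2019), arXiv:1810.13415.
21. J.D. Anderson, M. Gross, K.L. Nordtvedt, S.G. Turyshev, Astrophys. J. **459**, 365 (1996).
22. M. Kramer et al., Phys. Rev. X **11**, 041050 (2021).
23. W.W. Zhu et al., Mon. Not. R. Astron. Soc. **482**, 3249 (2019).
24. I. Robinson, A. Trautman, Proc. R. Soc. A **265**, 463 (1962); J. Podolský, M. Ortaggio, arXiv:gr-qc/0605136.
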